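\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\lo}{\mathbf{0}}
\newcommand{\hi}{\mathbf{1}}

\title{Transposing squares in orientals and higher Stasheff--Tamari orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ara and Maltsiniotis conjectured that every nonempty hom between parallel cells
of an oriental has a quasi-initial and a quasi-final object. Edelman and Reiner
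conjectured that every non-contractible interval in a higher Stasheff--Tamari
order comes from a polytopal subdivision. We disprove both conjectures. Nonempty
homs between $i$-cells always have a least object exactly when $i\le3$, and
always have a greatest object exactly when $i\le4$. For every $i\ge7$, some are
disconnected, and these yield disconnected intervals that come from no
subdivision. The examples are built by transposing lax squares in one oriental
into globular cells in a larger one.
\end{abstract}

\section{Introduction}

The orientals $\Or_n$ are the free strict $\omega$-categories on the simplices
\cite{Str87}. Their generators are easy to list, but their cells are not.
Kapranov and Voevodsky related these cells to triangulations of cyclic polytopes
\cite{KV91}, and so to the posets now called the higher Stasheff--Tamari orders
\cite{ER96,Ram97}. Given two parallel cells, or two triangulations, how
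complicated can the collection of ways to pass from one to the other be?

Each subject has proposed that it is as simple as possible. Ara and Maltsiniotis
call an object of a finite-dimensional higher category \emph{quasi-initial} if
every hom out of it has a quasi-initial object, the recursion ending with
initial objects of ordinary categories. \emph{Quasi-final} objects are dual.
They conjecture that, for $0<i<n$, the hom between two parallel $i$-cells of
$\Or_n$ is either empty or has objects of both kinds, and they prove the case
$i=1$ \cite[Introduction]{AM15}. That case was a step toward a Thomason model
structure on strict $n$-categories, whose existence has recently been announced
\cite{OAI26}. We know of no later progress on the conjecture itself.

On the combinatorial side, let $S(n,d)$ be the poset of triangulations of the
$d$-dimensional cyclic polytope with $n$ vertices. Its two standard definitions
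agree by a theorem of Williams \cite{Wil21}. The triangulations refining a
polytopal subdivision form an interval, which we call \emph{facial}. Edelman and
Reiner conjectured that the open part of every other interval is contractible,
and proved this for $d\le3$; see \cite{ER96} and the survey \cite{RR12}. The
closest negative result known to us is that $S(n,d)$ need not be a lattice
\cite{ERR00}.

We show that both conjectures are false. A quasi-initial object is in particular
a \emph{least} object, meaning that it has an arrow to every other, and dually.
Our results are as follows.
\begin{itemize}
\item All nonempty homs between $i$-cells of orientals have a least object if
and only if $i\le3$, and a greatest object if and only if $i\le4$
(Theorems~\ref{thm:low} and~\ref{thm:noleast}). The first conjecture therefore
fails for every $i\ge4$, beginning with an example in $\Or_9$.
\item For every $i\ge7$, some hom between $i$-cells of $\Or_{i+6}$ is
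disconnected (Theorem~\ref{thm:disconnected}). Thus even the contractibility
predicted by the first conjecture fails.
\item For all $d\ge7$ and $n\ge d+7$, the poset $S(n,d)$ has a non-facial
interval whose open part is disconnected (Theorem~\ref{thm:interval}).
\end{itemize}

Our method resembles Patterson's work on double categories \cite{Pat24}, whose
terminology we borrow.
There, squares are reshaped into globular cells by \emph{sliding} along
companions. This transposes a natural transformation into a transformation that
is in general only oplax, and an adjunction into a lax adjunction. We consider
the adjunctions between a finite linear order and its two
endpoints. Sliding along the transposed transformations identifies a globular
cell of an oriental with a lax square in a smaller one. In low dimensions, this
lets us lift least and greatest objects. In higher dimensions, it lets us impose
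prescribed inequalities on a cell by making that cell one side of a square.

No theorem of \cite{Pat24} is invoked, and the edges along which we slide are
not literally companions. The formulas for a single cone are also not new. They
belong to the theory of contractions and joins \cite{AM15,AM20} and, in the
guise of links and deletions, to Rambau's study of cyclic polytopes
\cite{Ram97}. The examples come from using both cones at once, repeatedly.

\paragraph{Outline.} Section~\ref{sec:cells} describes homs in orientals by
chains and gives the rules for sliding. Section~\ref{sec:extrema} determines
when least and greatest objects exist. Section~\ref{sec:intervals} constructs a
disconnected hom and passes from it to an interval. The facts about flips and
triangulations used throughout are collected in Appendix~\ref{sec:flips}.

\paragraph{Conventions.} Let $V$ be a finite nonempty linear order. A
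$p$-simplex is a subset $v_0\cdots v_p$ of $V$, written in increasing order. Its
boundary is $\partial(v_0\cdots v_p)=\sum_j(-1)^jv_0\cdots\widehat{v_j}\cdots
v_p$, with the empty simplex in degree $-1$. The facets with $j$ odd are
\emph{source facets}, and those with $j$ even are \emph{target facets}. A chain
is \emph{positive} if its coefficients are nonnegative integers. A \emph{face}
of a positive chain is a subset of a simplex occurring in it. \emph{Edges} and
\emph{triangles} are faces with two and three vertices.

\section{Cells and squares}\label{sec:cells}

\subsection{Hom posets of orientals}

\begin{definition}[Arrows]
For positive $i$-chains $x$ and $y$, an \emph{arrow} $z:x\to y$ is a positive
$(i+1)$-chain with $\partial z=y-x$. It is a \emph{flip} if it is a single
simplex. We write $x\le y$ if an arrow $x\to y$ exists. The set $\Hom(x,y)$ of
arrows is ordered by the same relation, one degree higher.
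\end{definition}

Arrows compose by addition, and every arrow is a composite of flips
(Lemma~\ref{lem:decompose}). The poset $\Hom(x,y)$ depends only on $y-x$.

In Steiner's description \cite{Ste04}, an $i$-cell of the oriental $\Or(V)$ is
built recursively. A $0$-cell is a vertex, and an $(i+1)$-cell is a pair of
parallel $i$-cells together with an arrow between their top chains. Here
$\Or_n=\Or(\{0,\dots,n\})$. If two parallel cells have top chains $x$ and $y$,
then $\Hom(x,y)$ is the set of objects of their hom, ordered by existence of a
$1$-cell. So a quasi-initial object is a least element, a quasi-final object is
a greatest element, and the hom is connected exactly when this poset is.

Call a simplex \emph{paired} if it is a disjoint union of pairs of consecutive
elements of $V$. Let $\lo_i=\lo_i(V)$ and $\hi_i=\hi_i(V)$ be the sums of all
$i$-simplices of the following forms, where the unions are disjoint:
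\[
\begin{array}{c|cc}
 & \lo_i & \hi_i\\ \hline
i\text{ even} & \{\min V\}\cup\text{paired} & \text{paired}\cup\{\max V\}\\
i\text{ odd} & \{\min V\}\cup\text{paired}\cup\{\max V\} & \text{paired}.
\end{array}
\]
By Gale's evenness criterion, these are the two halves of the boundary of the
cyclic polytope of dimension $i+1$, and
$\partial\lo_i=\partial\hi_i=\hi_{i-1}-\lo_{i-1}$ for $i\ge1$. Put
$\Tri^0(V)=V$ and
\[
\Tri^i(V)=\Hom(\lo_{i-1},\hi_{i-1}).
\]
This is the higher Stasheff--Tamari order in dimension $i$, with least element
$\lo_i$ and greatest element $\hi_i$ (Proposition~\ref{prop:tri}). We call its
elements \emph{triangulations}. Any two of them are parallel cells. Conversely,
every hom poset of $\Or(V)$ is the hom poset of two triangulations
(Lemma~\ref{lem:complete}).

\subsection{Sliding across cones}

Write $LV$, $VR$, and $V^+=LVR$ for the result of adjoining a new least element
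$L$, a new greatest element $R$, or both. The inequalities $L\le v\le R$ are the
counit and unit of the two adjunctions between $V^+$ and a point. Their
transposes are the operators $z\mapsto Lz$ and $z\mapsto zR$, which adjoin a
vertex to every simplex. For a $q$-chain $z$ on $V$,
\begin{equation}\label{eq:cones}
\partial(Lz)=z-L\partial z,\qquad
\partial(zR)=(\partial z)R+(-1)^{q+1}z.
\end{equation}
These operators preserve positivity, but their negatives do not. They are thus
the components of transformations that are only lax or oplax.

Every chain on $LV$ is uniquely of the form $Lz_0+z'$, and every chain on $VR$
is uniquely of the form $z_1R+z'$, with components on $V$. Comparing components
in \eqref{eq:cones} gives the following rule.

\begin{lemma}[Sliding, one cone]\label{lem:one}
Let $z$ be a positive $p$-chain and let $x,y$ be positive $(p-1)$-chains.
\begin{enumerate}
\item[(a)] On $LV$, we have $z:x\to y$ if and only if $z_0:y_0\to x_0$ and
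$z':x'+z_0\to y'$.
\item[(b)] On $VR$, we have $z:x\to y$ if and only if $z_1:x_1\to y_1$ and
\[
z':x'+z_1\to y'\quad(p\text{ even}),\qquad
z':x'\to y'+z_1\quad(p\text{ odd}).
\]
\end{enumerate}
\end{lemma}

Similarly, every $p$-chain on $V^+$ is uniquely of the form
\[
z=[z_2;z_0,z_1;z']:=Lz_2R+Lz_0+z_1R+z'.
\]
We call $z_2$ its \emph{link}. Applying \eqref{eq:cones} twice gives
\begin{equation}\label{eq:boundary}
\partial z=[-\partial z_2;\ (-1)^pz_2-\partial z_0,\ z_2+\partial z_1;\
z_0+(-1)^pz_1+\partial z'].
\end{equation}

\begin{lemma}[Sliding, two cones]\label{lem:two}
A positive $p$-chain $z$ on $V^+$ is an arrow $x\to y$ if and only if
\[
z_2:y_2\to x_2,\qquad z_1:x_1+z_2\to y_1,
\]
and
\[
\begin{array}{lll}
z_0:y_0+z_2\to x_0, & z':x'+z_0\to y'+z_1 & (p\text{ odd}),\\
z_0:y_0\to x_0+z_2, & z':x'+z_0+z_1\to y' & (p\text{ even}).
\end{array}
\]
If two positive chains on $V^+$ differ by a flip, then their links are equal or
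differ by a flip in the opposite direction.
\end{lemma}
\begin{proof}
Compare components in \eqref{eq:boundary}. For the last statement, the link of a
simplex is a simplex or zero.
\end{proof}

For odd $p$, the chain $z'$ fills a lax square with sides $z_0,x',z_1,y'$. The
lemma transposes this square into a globular cell of the larger oriental.

\begin{corollary}[Triangulations of cones]\label{cor:tri}
Let $i\ge1$.
\begin{enumerate}
\item[(a)] The elements of $\Tri^i(LV)$ are the chains $Lx_0+x'$ with
$x_0\in\Tri^{i-1}(V)$ and $x':x_0\to\hi_{i-1}$.
\item[(b)] The elements of $\Tri^i(VR)$ are the chains $x_1R+x'$ with
$x_1\in\Tri^{i-1}(V)$ and with $x':\lo_{i-1}\to x_1$ for odd $i$, or
$x':x_1\to\hi_{i-1}$ for even $i$.
\item[(c)] If $i\ge3$ is odd, $x_2\in\Tri^{i-2}(V)$,
$x_0,x_1:x_2\to\hi_{i-2}$, and $x':x_0\to x_1$, then
$[x_2;x_0,x_1;x']\in\Tri^i(V^+)$.
\end{enumerate}
\end{corollary}
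\begin{proof}
Compare boundaries with those of the following triangulations:
$\lo_i(LV)=L\hi_{i-1}$ in (a); $\lo_i(VR)=\lo_{i-1}R$ for odd $i$ and
$\hi_i(VR)=\hi_{i-1}R$ for even $i$ in (b); and
$\lo_i(V^+)=[\hi_{i-2};0,0;0]$ in (c).
\end{proof}

\section{Least and greatest objects}\label{sec:extrema}

\subsection{Lifting extrema along cones}

By Lemma~\ref{lem:one}, a hom in a cone is a lax slice over a hom one dimension
lower. Extrema can be lifted to it when the directions of laxness agree.

\begin{lemma}[Lifting]\label{lem:lift}
Let $x\le y$ be positive $i$-chains.
\begin{enumerate}
\item[(a)] On $LV$, suppose $a$ is least in $\Hom(y_0,x_0)$. Then
$\Hom(x'+a,y')$ is nonempty. If it has a greatest element $b$, then $La+b$ is
greatest in $\Hom(x,y)$.
\item[(b)] On $VR$, suppose $i$ is odd and $a$ is least in $\Hom(x_1,y_1)$. Then
$\Hom(x'+a,y')$ is nonempty. If it has a least element $b$, then $aR+b$ is least
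in $\Hom(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z:x\to y$. In (a), choose $w_0:a\to z_0$. Then $z'+w_0:x'+a\to y'$, so
there is an arrow $w':z'+w_0\to b$. Sliding gives $Lw_0+w':z\to La+b$. In (b),
choose $w_1:a\to z_1$. Then $z'+w_1:x'+a\to y'$, so there is an arrow
$w':b\to z'+w_1$. Sliding gives $w_1R+w':aR+b\to z$.
\end{proof}

For vertices $x\le y$, the arrows $x\to y$ are the increasing paths. The
shortest path is least and the longest is greatest. In higher dimensions, there
are extrema whenever one end of the hom is extreme, as the contractions of
\cite{AM15} suggest.

\begin{lemma}[Extreme ends]\label{lem:ends}
For $x\in\Tri^i(V)$, the poset $\Hom(\lo_i,x)$ has a least element and
$\Hom(x,\hi_i)$ has a greatest element. If $i=2$, then $\Hom(x,\hi_2)$ also has
a least element.
\end{lemma}
\begin{proof}
We may assume $i\ge1$ and $|V|>i+1$. Split off the least vertex, so that
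$\lo_i=L\hi_{i-1}$ and $x=Lx_0+x'$. An arrow $z:\lo_i\to x$ consists of
$z_0:x_0\to\hi_{i-1}$ and $z':z_0\to x'$. Hence $Lx'$ is such an arrow, and
$Lz':Lx'\to z$ shows that it is least.

Next, $\hi_i(LV)=L\lo_{i-1}+\hi_i(V)$. Let $a$ be least in
$\Hom(\lo_{i-1},x_0)$. Then $x'+a$ is a triangulation on fewer vertices, so the
second claim follows by induction from Lemma~\ref{lem:lift}(a).

For the last claim, split off the greatest vertex, so that $\hi_2=\hi_1R$ and
$x=x_1R+x'$. An arrow $z:x\to\hi_2$ consists of $z_1:x_1\to\hi_1$ and
$z':x'\to z_1$. Hence $x'R$ is such an arrow, and $z'R:x'R\to z$.
\end{proof}

\begin{theorem}[Extrema in low dimensions]\label{thm:low}
A nonempty hom between parallel $i$-cells of an oriental has a least object if
$i\le3$, and a greatest object if $i\le4$.
\end{theorem}
\begin{proof}
We may take the cells to be triangulations $x\le y$. The case $i=0$ was noted
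above.

We first find least elements for $i=2$. Let $l_x$ and $r_x$ be least in
$\Hom(\lo_2,x)$ and $\Hom(x,\hi_2)$, and define $l_y$ and $r_y$ likewise. The
poset $\Tri^3(V)$ is a lattice \cite{ER96}. Let $J$ be the join of $l_x+r_x$ and
$l_y+r_y$. Given $z:x\to y$, put $T=l_x+z+r_y\in\Tri^3(V)$. Since
$r_x\le z+r_y$ and $l_y\le l_x+z$, we have $J\le T$.

By Lemma~\ref{lem:persist}, the simplices of $l_x$ occur in $J$, and so do those
of $r_y$. These two chains share no simplex, since their sum is a summand of
$T$. Thus $J=l_x+z_*+r_y$ for an arrow $z_*:x\to y$ that does not depend on $z$.
The inequality $J\le T$ says that $z_*\le z$.

For the other cases, use induction on the number of vertices, the claim being
trivial when there are no $(i+1)$-simplices. In either part of
Lemma~\ref{lem:lift}, Corollary~\ref{cor:tri} shows that $x'+a$ and $y'$ become
triangulations on fewer vertices after adding a common summand. This summand is
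any arrow $\lo_{i-1}\to y_0$ in (a), and any arrow $y_1\to\hi_{i-1}$ in (b).
Part (b) therefore gives least elements for $i=1,3$ from those for $i=0,2$. Part
(a) then gives greatest elements for $i=1,\dots,4$ from least elements for
$i-1$.
\end{proof}

Sliding also carries counterexamples upward.

\begin{lemma}[Raising the dimension]\label{lem:raise}
For $x\le y$ in $\Tri^i(V)$, there are $x^\sharp,y^\sharp\in\Tri^{i+1}(LV)$ and
an order-reversing surjection $\Hom(x^\sharp,y^\sharp)\to\Hom(x,y)$.
\end{lemma}
\begin{proof}
Choose any $f:y\to\hi_i$, and let $g$ be greatest in $\Hom(x,\hi_i)$. Put
$x^\sharp=Ly+f$ and $y^\sharp=Lx+g$. An arrow $x^\sharp\to y^\sharp$ consists of
$z_0:x\to y$ and $z':f+z_0\to g$. Such a $z'$ exists for every $z_0$, by the
choice of $g$. The map $z\mapsto z_0$ reverses order by Lemma~\ref{lem:one}(a).
\end{proof}

\subsection{A hom with no least object}

The example rests on two $5$-simplices, $P$ and $H$. The simplex $H$ offers a
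choice between two ways to create the edge $16$. The simplex $P$ is arranged so
that this choice must be made twice, once for each cone.

\begin{construction}[Data on eight vertices]\label{con:base}
On $V_0=\{0,\dots,7\}$, put
\[
s=\lo_2=\sum_{j=1}^{6}(0,j,j+1),\qquad
t=\hi_2=\sum_{j=0}^{5}(j,j+1,7),\qquad
m=\lo_3=\sum_{j=1}^{5}(0,j,j+1,7),
\]
so that $m:s\to t$. Put $P=023457$ and $H=012567$, and name their facets as
follows:
\begin{align*}
a&=03457+02357, & a'&=02345, & h_0&=02567+01267+01256,\\
b&=02347+02457, & b'&=23457, & h_1&=12567+01567+01257.
\end{align*}
Then $P:a+a'\to b+b'$ and $H:h_0\to h_1$. Finally, put
\begin{align*}
k&=0125+0156+0167+1256+1267+2567,\\
u&=k+0235+0345+2357+3457,\\
v&=k+0234+0245+2347+2457,\\
c&=k+0234+0245+2345+2357+3457.
\end{align*}
Taking boundaries, we find
\begin{align*}
\partial h_0=\partial h_1&=k-(0127+0257+0567),\\
m+\partial a&=(0127+0257+0567)+(u-k),\\
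m+\partial b&=(0127+0257+0567)+(v-k),
\end{align*}
as well as $\partial a'=c-u$ and $\partial b'=c-v$. Thus, for $j=0,1$,
\begin{equation}\label{eq:base}
a+h_j:m\to u,\qquad b+h_j:m\to v,\qquad a':u\to c,\qquad b':v\to c.
\end{equation}
In particular $u,v,c\in\Tri^3(V_0)$. Their edges joining nonconsecutive vertices
of $\{1,\dots,6\}$ are
\begin{equation}\label{eq:edges}
u:\ 15,16,25,26,35;\qquad v:\ 15,16,25,26,24;\qquad c:\ 15,16,25,26,24,35.
\end{equation}
\end{construction}

\begin{construction}[Transposing the squares]\label{con:first}
On the ten vertices of $V_1=V_0^+$, define the $4$-chains
\[
x=[t;u,0;a'],\qquad y=[s;0,v;b'].
\]
By \eqref{eq:boundary}, both have boundary $[-\partial t;s,t;c]$. Choose an
arrow $\omega:c\to\hi_3$ on $V_0$. Then $x+\omega$ and $y+\omega$ have the same
boundary as $\lo_4(V_1)=[t;\hi_3,0;0]$. They are therefore triangulations, and
so parallel $4$-cells of $\Or_9$, with hom poset $\Hom(x,y)$.

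By Lemma~\ref{lem:two} and \eqref{eq:base}, the following are arrows $x\to y$:
\[
Z_j=[m;a+h_j,b+h_j;P]\quad(j=0,1),\qquad Z=[m;a+h_0,b+h_1;P+H].
\]
By inspection, $157$ is not a face of $Z_0$, and $026$ is not a face of $Z_1$.
\end{construction}

Say that a positive $4$-chain $e$ on $V_1$ is \emph{clear} if $x\le e\le y$ and
neither $026$ nor $157$ is a face of $e$. Both $x$ and $y$ are clear. The next
lemma is the source of both counterexamples.

\begin{lemma}[Separation]\label{lem:separate}
There is no sequence of clear chains from $x$ to $y$ in which consecutive terms
are equal or differ by a flip, in either direction.
\end{lemma}
\begin{proof}
Let $e=[\theta;f_0,f_1;f']$ be clear. The equation $\partial e=\partial x$ says
that $\theta$ is a triangulation of the octagon on $V_0$ and that
\[
f_0:s\to\theta,\qquad f_1:\theta\to t,\qquad f':f_0+f_1\to c.
\]
Let $(0,j,7)$ be the triangle of $\theta$ on the side $07$. We call $j$ the
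\emph{apex} of $e$. The apex of $x$ is $1$, and the apex of $y$ is $6$.

\emph{Step 1: $16$ is not an edge of $\theta$.} Sliding an arrow $x\to e$ gives
$f_0+w\le u$ for some positive $w$. Sliding an arrow $e\to y$ gives
$f_1+w'\le v$ for some positive $w'$. By Lemma~\ref{lem:faces}, edges of $f_0$
are edges of $u$, and edges of $f_1$ are edges of $v$.

Neither $s$ nor $t$ has a diagonal with both ends in $\{1,\dots,6\}$. So any
such diagonal of $\theta$ is an edge of both $f_0$ and $f_1$, hence of both $u$
and $v$. A shortest such diagonal would join vertices at distance two. By
\eqref{eq:edges}, no edge of that kind is common to $u$ and $v$. So $\theta$ has
no such diagonal.

\emph{Step 2: the apex is $1$ or $6$.} Suppose that $2\le j\le5$. Decompose
$f_0$ and $f_1$ into flips of the octagon. A flip $v_0v_1v_2v_3$ removes the
edge $v_0v_2$ and creates $v_1v_3$. So an edge starting at $0$ is never created,
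and an edge ending at $7$ is never removed. Thus $0j$ belongs to every
triangulation along $f_0$, and $j7$ belongs to every triangulation along $f_1$.
Both of these edges cross $16$. Hence $16$ is not an edge of $f_0+f_1$.

But $16$ is an edge of $c$. By Lemma~\ref{lem:faces}, it is created by a simplex
of $f'$ of the form $(0,1,g,6,7)$. The edges $1g$ and $g6$ are present after
that flip and are never lost, so they are edges of $c$. By \eqref{eq:edges}, $g$
is $2$ or $5$. Then $026$ or $157$ is a face of $e$, a contradiction.

\emph{Step 3: the apex is invariant.} Suppose two clear chains with different
apexes differ by a flip. Their links then differ by a flip having $017$ and
$067$ as facets, which must be $0167$. One of the two links contains the source
facet $016$, contrary to Step 1.
\end{proof}

\begin{theorem}[Failure of extrema]\label{thm:noleast}
For every $i\ge4$, some nonempty hom between parallel $i$-cells of $\Or_{i+5}$
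has no least object. For every $i\ge5$, some such hom has no greatest object.
Consequently, the conjecture of Ara and Maltsiniotis fails for every $i\ge4$.
\end{theorem}
\begin{proof}
Suppose that $z\in\Hom(x,y)$ lies below both $Z_0$ and $Z_1$. By
Lemma~\ref{lem:faces}, every triangle of $z$ is a face of both, so neither $157$
nor $026$ is a face of $z$. Decomposing $z$ into flips gives a sequence of clear
chains from $x$ to $y$, contrary to Lemma~\ref{lem:separate}. This proves the
case $i=4$.

Lemma~\ref{lem:raise} now gives a hom between $5$-cells with no greatest
element. Reversing the order of the vertices preserves the direction of arrows
of even degree and reverses those of odd degree. It takes $\Tri^5$ to $\Tri^5$,
and it takes this hom to one with no least element. Repeated use of
Lemma~\ref{lem:raise} gives both statements for all larger $i$.
\end{proof}

\section{From disconnected homs to non-facial intervals}\label{sec:intervals}

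The poset $\Hom(x,y)$ is connected, as it has a greatest element. Its
disconnection is hidden among the clear chains. To expose it, we transpose twice
more, obtaining a hom in which every arrow has a clear chain as an iterated
link, and in which both $x$ and $y$ arise in this way.

\subsection{A disconnected hom}

Put $V_2=V_1^+$ and $V_3=V_2^+$. Brackets with subscript $2$ or $3$ denote
chains on these sets. Brackets without a subscript still denote chains on $V_1$.

The arrows $Z_0$ and $Z_1$ acquire a common lower bound as soon as either of
their endpoints is moved outward by one flip. We record this, together with the
cells comparing the resulting lower bounds.

\begin{lemma}[Comparison cells]\label{lem:table}
Put $x^-=[t;c,0;0]$ and $y^+=[s;0,c;0]$. For $j=0,1$, there are the following
arrows on $V_1$. In degree five,
\begin{align*}
\lambda&=[0;a',0;0]:x^-\to x, & \rho&=[0;0,b';0]: y\to y^+,\\
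\mu_x&=[u;0,a';0]:x\to y^+, & \mu_y&=[v;b',0;0]:x^-\to y,\\
\mu&=[c;0,0;0]:x^-\to y^+.
\end{align*}
In degree six,
\begin{align*}
\delta_0&=[0;0,H;0]:Z_0\to Z, & \delta_1&=[0;H,0;0]:Z_1\to Z,\\
\alpha_j&=[a+h_j;0,P;0]:\mu_x\to Z_j+\rho, &
\beta_j&=[b+h_j;P,0;0]:\mu_y\to\lambda+Z_j,\\
\xi&=[a';0,0;0]:\mu\to\lambda+\mu_x, &
\eta&=[b';0,0;0]:\mu\to\mu_y+\rho.
\end{align*}
In degree seven,
\[
\pi=[P;0,0;0]:\eta+\beta_j\to\xi+\alpha_j,
\]
and $\kappa=[H;0,0;0]$ is both an arrow $\alpha_1+\delta_1\to\alpha_0+\delta_0$
and an arrow $\beta_1+\delta_1\to\beta_0+\delta_0$.
\end{lemma}
\begin{proof}
Each claim is one application of \eqref{eq:boundary}, using \eqref{eq:base},
$\partial P=b+b'-a-a'$, and $\partial H=h_1-h_0$. The boundaries are
\begin{align*}
\partial\lambda&=[0;u-c,0;a'], & \partial\rho&=[0;0,c-v;-b'],\\
\partial\mu_x&=[s-t;-u,c;-a'], & \partial\mu_y&=[s-t;-c,v;b'],\\
\partial\delta_0&=[0;0,h_1-h_0;H], & \partial\delta_1&=[0;h_0-h_1,0;H],\\
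\partial\xi&=[u-c;a',a';0], & \partial\eta&=[v-c;b',b';0],\\
\partial\pi&=[a+a'-b-b';-P,P;0], & \partial\kappa&=[h_0-h_1;-H,H;0],
\end{align*}
together with $\partial\mu=[s-t;-c,c;0]$ and
\begin{align*}
\partial\alpha_j&=[m-u;\ a+h_j,\ b+b'-a'+h_j;\ P],\\
\partial\beta_j&=[m-v;\ a+a'-b'+h_j,\ b+h_j;\ P].
\end{align*}
In each case this is the stated target minus the stated source.
\end{proof}

\begin{construction}[Second transposition]\label{con:second}
Put $r_0=[\hi_1;0,0;0]$ and $r_1=[07;s,t;c]$, so that $x,y,x^-,y^+$ are all
arrows $r_0\to r_1$. On $V_2$, define
\[
X=[r_1;0,0;0]_2,\qquad Y=[r_0;x,y;Z]_2,\qquad G=[0;\lambda,\rho;0]_2.
\]
By Lemma~\ref{lem:two}, an arrow $E=[e;E_0,E_1;E']_2:X\to Y$ consists of
\begin{equation}\label{eq:E}
e:r_0\to r_1,\qquad E_0:x\to e,\qquad E_1:e\to y,\qquad E':E_0+E_1\to Z.
\end{equation}
Two such arrows are
\[
E_x=[x;0,Z_0;\delta_0]_2,\qquad E_y=[y;Z_1,0;\delta_1]_2.
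\]
We also need the $6$-chains
\[
T_0=[y^+;\lambda+Z_1+\rho,0;\delta_1]_2,\qquad
T_1=[x^-;0,\lambda+Z_0+\rho;\delta_0]_2.
\]
Lemmas~\ref{lem:two} and~\ref{lem:table} give arrows of degree seven,
\begin{align*}
W_x&=[\mu_x;\alpha_1,\alpha_0;\kappa]_2:T_0\to E_x+G, &
W'_x&=[\lambda;0,0;0]_2:E_x+G\to T_1,\\
W_y&=[\rho;0,0;0]_2:T_0\to E_y+G, &
W'_y&=[\mu_y;\beta_1,\beta_0;\kappa]_2:E_y+G\to T_1.
\end{align*}
The same lemmas show that the two composites have the common upper bound
\[
\Gamma=[\mu;\ \eta+\beta_1,\ \xi+\alpha_0;\ \kappa+\pi]_2,
\]
through the arrows of degree eight
\[
N_x=[\xi;\pi,0;0]_2:W_x+W'_x\to\Gamma,\qquad
N_y=[\eta;0,\pi;0]_2:W_y+W'_y\to\Gamma.
\]
\end{construction}

The point of $T_0$ and $T_1$ is that each excludes one of the two triangles.

\begin{lemma}[Bounds force clear links]\label{lem:force}
If $E:X\to Y$ satisfies $T_0\le E+G\le T_1$, then its link $e$ is clear.
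\end{lemma}
\begin{proof}
We have $x\le e\le y$ by \eqref{eq:E}. Sliding an arrow $T_0\to E+G$ gives a
positive $w$ with
\[
\lambda+E_0+w\le\lambda+Z_1+\rho.
\]
Since $\lambda+E_0:x^-\to e$, every face of $e$ is a face of $x^-$ or of
$\lambda+E_0$. By Lemma~\ref{lem:faces}, every triangle of $e$ is then a face of
$x^-$ or of $\lambda+Z_1+\rho$. Neither has $026$ as a face.

Similarly, sliding an arrow $E+G\to T_1$ gives an arrow $w':x^-\to e$ with
\[
w'+E_1+\rho\le\lambda+Z_0+\rho.
\]
So every triangle of $e$ is a face of $x^-$ or of $\lambda+Z_0+\rho$. Neither
has $157$ as a face.
\end{proof}

\begin{theorem}[Disconnected homs]\label{thm:disconnected}
For $i\ge7$ and $n\ge i+6$, there are parallel $i$-cells of $\Or_n$ whose hom is
nonempty and disconnected.
\end{theorem}
\begin{proof}
On the fourteen vertices of $V_3$, define the $7$-chains
\[
A=[Y;G,G;0]_3,\qquad B=[X;T_0,T_1;\Gamma]_3.
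\]
By Lemma~\ref{lem:two}, an arrow $F=[E;W,W';N]_3:A\to B$ consists of
\[
E:X\to Y,\qquad W:T_0\to E+G,\qquad W':E+G\to T_1,\qquad N:W+W'\to\Gamma.
\]
Construction~\ref{con:second} supplies two of them,
\[
F_x=[E_x;W_x,W'_x;N_x]_3,\qquad F_y=[E_y;W_y,W'_y;N_y]_3.
\]

For any $F:A\to B$, the link of its link is clear by Lemma~\ref{lem:force}. For
$F_x$ and $F_y$, this iterated link is $x$ and $y$, respectively. If $F_x$ and
$F_y$ lay in the same component of $\Hom(A,B)$, they would be joined by a
sequence of flips, in either direction. By the last statement of
Lemma~\ref{lem:two}, the iterated links would form a sequence forbidden by
Lemma~\ref{lem:separate}. Hence $\Hom(A,B)$ is disconnected.

It remains to realize this poset as a hom between cells. Since
$\partial A=\partial B$, it suffices to exhibit $A$ as a summand of a
triangulation. Let $\omega$ be as in Construction~\ref{con:first}. Since
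$r_0=\lo_3(V_1)$, Corollary~\ref{cor:tri}(c) shows that
\[
\overline Y=[r_0;x+\omega,y+\omega;Z]_2
\]
belongs to $\Tri^5(V_2)$. So does the positive chain
\[
\overline Y+\partial G=[r_0;x^-+\omega,y^++\omega;\lambda+Z+\rho]_2.
\]
Choose $\omega':\overline Y+\partial G\to\hi_5$. By Corollary~\ref{cor:tri}(c)
again, $[\overline Y;G+\omega',G+\omega';0]_3$ belongs to $\Tri^7(V_3)$, and it
has $A$ as a summand. This proves the theorem for $i=7$ and $n=13$.

Lemma~\ref{lem:raise} gives the cases $n=i+6$, since a poset with a monotone or
order-reversing surjection onto a disconnected poset is disconnected. Finally,
adjoining a greatest vertex does not change a hom between existing cells. Indeed,
in Lemma~\ref{lem:one}(b) the component $z_1$ of any arrow is then a positive
cycle, hence zero by Lemma~\ref{lem:decompose}.
\end{proof}

\subsection{Intervals in higher Stasheff--Tamari orders}

Let $d\ge2$, and let $C(V,d)$ be the cyclic polytope with vertex set $V$. A
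polytopal subdivision of it has cells $C(V_j,d)$ for certain subsets
$V_j\subseteq V$. Recall that an interval is \emph{facial} if it is the set of
triangulations refining such a subdivision.

\begin{lemma}[Homs of facial intervals]\label{lem:facial}
If $[U,U']$ is a facial interval of $\Tri^d(V)$, then $\Hom(U,U')$ is connected.
\end{lemma}
\begin{proof}
The ends of the interval are $U=\sum_j\lo_d(V_j)$ and $U'=\sum_j\hi_d(V_j)$. The
vertices are in general position, so a wall between two cells is a simplex and
is a face of every refinement.

Let $\sigma$ be a flip between two refinements. Any two source facets of
$\sigma$ share a $(d-1)$-dimensional face. This face contains all vertices of
$\sigma$ in even positions. It does not survive the flip, since those vertices
span a simplex that crosses the one spanned by the remaining vertices. So it is
not a wall, and all source facets of $\sigma$ lie in one cell. There are at
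least two of them, so $\sigma$ is contained in the corresponding $V_j$.

By Lemma~\ref{lem:decompose}, every arrow $U\to U'$ is therefore a sum of arrows
$\lo_d(V_j)\to\hi_d(V_j)$ on the sets $V_j$. Hence $\sum_j\lo_{d+1}(V_j)$ is a
least element of $\Hom(U,U')$.
\end{proof}

\begin{theorem}[Non-facial intervals]\label{thm:interval}
For $d\ge7$ and $n\ge d+7$, the higher Stasheff--Tamari order $S(n,d)$ has an
interval that is not facial and whose open part is nonempty and disconnected.
Consequently, the conjecture of Edelman and Reiner is false.
\end{theorem}
\begin{proof}
Let $|V|=n$. By Theorem~\ref{thm:disconnected} and Lemma~\ref{lem:complete},
there are $U<U'$ in $\Tri^d(V)$ with $\Hom(U,U')$ disconnected. Choose them so
that the interval $[U,U']$ is minimal under inclusion. It is not facial, by
Lemma~\ref{lem:facial}.

For $U<M<U'$, the posets $\Hom(U,M)$ and $\Hom(M,U')$ are connected by
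minimality. Addition is monotone, so the arrows $U\to U'$ that factor through
$M$ lie in a single component $\phi(M)$ of $\Hom(U,U')$. If $M\le M'$, then some
arrow factors through both, so $\phi(M)=\phi(M')$. Thus $\phi$ is constant on
each component of the open interval.

It remains to see that every component of $\Hom(U,U')$ is a value of $\phi$. By
Lemma~\ref{lem:decompose}, an arrow factors through the open interval unless it
is a single flip. Suppose that a flip $\sigma:U\to U'$ exists. Then every arrow
$z:U\to U'$ is also an arrow from the sum of the source facets of $\sigma$ to
the sum of its target facets. Decompose it as such. Its first flip has at least
two source facets, all of which are facets of $\sigma$, so that flip is
$\sigma$. The remainder $z-\sigma$ is a positive cycle, hence zero. This would
make $\Hom(U,U')$ a singleton, a contradiction.
\end{proof}

\begin{remark}[What is not settled]
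Theorem~\ref{thm:low} supplies only the first stage of the recursion defining
quasi-initial and quasi-final objects. We do not decide the conjecture of Ara
and Maltsiniotis for $i=2,3$. Homs between $i$-cells are connected or empty for
$i\le4$ and can be disconnected for $i\ge7$, which leaves $i=5,6$. Finally,
Theorem~\ref{thm:interval} does not refute the weaker prediction that the
M\"obius function of $S(n,d)$ takes only the values $0$ and $\pm1$.
\end{remark}

\appendix
\section{Flips and triangulations}\label{sec:flips}

The facts below are known in substance \cite{KV91,Ram97,Ste04}. We state them in
the language of chains and include the short proofs. Arrows have degree at least
one throughout.

\begin{lemma}[Decomposition]\label{lem:decompose}
There is a linear order on simplices in which each simplex follows its source
facets and precedes its target facets. If the simplices
$\sigma_1,\dots,\sigma_k$ of an arrow $z:x\to y$ are listed in this order, with
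multiplicity, then each chain $x+\partial(\sigma_1+\dots+\sigma_j)$ is positive.
In particular, every arrow is a composite of flips, a positive cycle of positive
degree is zero, and $\le$ is a partial order.
\end{lemma}
\begin{proof}
Assign to $v_0\cdots v_p$ the sequence $(v_0,-v_1,v_2,-v_3,\dots)$, where
$v_j=\infty$ for $j>p$, and order these sequences lexicographically. Omitting
$v_j$ replaces it by the larger $v_{j+1}$, so the order has the stated property.

A source facet of $\sigma_1$ precedes every simplex of $z$, so it is a target
facet of none. Its coefficient in $y-x$ is therefore negative, and it occurs in
$x$. Thus $x+\partial\sigma_1$ is positive, and we conclude by induction. Taking
$x=y=0$ gives the statement about cycles, which implies antisymmetry.
\end{proof}

\begin{lemma}[Faces under a flip]\label{lem:faces}
Let $\sigma:x\to y$ be a flip. A face of $x$ that is not a face of $y$ is a
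subset of $\sigma$ containing all vertices in even positions. A face of $y$ that
is not a face of $x$ is a subset of $\sigma$ containing all vertices in odd
positions. Consequently, if $x\le y$ are $3$-chains, then every edge of $x$ is
an edge of $y$. If they are $5$-chains, then every triangle of $x$ is a triangle
of $y$.
\end{lemma}
\begin{proof}
A face that is lost lies in a source facet. If it omits a vertex in even
position, then it also lies in a target facet, and these occur in $y$. The
argument for gained faces is dual. For the consequences, decompose an arrow into
flips. A $4$-simplex has three even positions, and a $6$-simplex has four.
\end{proof}

\begin{proposition}[Triangulations as chains]\label{prop:tri}
For $d\ge1$ and $|V|>d$, the elements of $\Tri^d(V)$ are the triangulations of
$C(V,d)$, regarded as sums of simplices. Their order is the higher
Stasheff--Tamari order, up to reversal, with least element $\lo_d$ and greatest
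element $\hi_d$.
\end{proposition}
\begin{proof}
A flip applied to a triangulation is a bistellar flip, and the first higher
Stasheff--Tamari order is generated by these flips, all taken in one direction.
Rambau proved that this order is bounded by $\lo_d$ and $\hi_d$ \cite{Ram97}.
Flips preserve the boundary, so every triangulation lies in $\Tri^d(V)$.

Conversely, split off the least vertex and let $x=Lx_0+x'\in\Tri^d(V)$.
Comparing its boundary with that of $\lo_d=L\hi_{d-1}$ gives
$x':x_0\to\hi_{d-1}$. Hence $Lx':\lo_d\to x$ by \eqref{eq:cones}. By
Lemma~\ref{lem:decompose}, $x$ is obtained from a triangulation by flips, so it
is a triangulation. The same lemma identifies the two orders.
\end{proof}

The reversal depends only on a convention for which facets are called lower, and
none of our statements about intervals is affected by it. For $|V|\le d$, the
poset $\Tri^d(V)$ consists of the zero chain.

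\begin{lemma}[Persistence]\label{lem:persist}
If $T\le J\le T'$ in $\Tri^d(V)$, then every simplex occurring in both $T$ and
$T'$ occurs in $J$.
\end{lemma}
\begin{proof}
Let $\tau$ be such a simplex, and let $w$ be the sum of an arrow $T\to J$ and an
arrow $J\to T'$. In the decomposition of $w$ from Lemma~\ref{lem:decompose}, the
flips creating $\tau$ precede those removing it. There are no flips of the first
kind, since otherwise $\tau$ would occur twice in a triangulation. As $\tau$
occurs in $T'$, there are then none of the second kind. So the arrow $T\to J$
leaves $\tau$ untouched.
\end{proof}

\begin{lemma}[Completion]\label{lem:complete}
If $x$ and $y$ are the top chains of parallel $i$-cells of $\Or(V)$, then there
is a positive chain $\zeta$ with $x+\zeta,\ y+\zeta\in\Tri^i(V)$.
\end{lemma}
\begin{proof}
For $i=0$, take $\zeta=0$. Otherwise $x,y:p\to q$, where $p$ and $q$ are the top
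chains of parallel $(i-1)$-cells. By induction, there is a positive $\zeta'$
with $p+\zeta',\ q+\zeta'\in\Tri^{i-1}(V)$. Let $\zeta$ be the sum of an arrow
$\lo_{i-1}\to p+\zeta'$ and an arrow $q+\zeta'\to\hi_{i-1}$.
\end{proof}

\end{document}
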